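\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\1{\mathbf{1}}
\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\Cset{\mathbb{C}}
\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\PVar{\mathrm{Var}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cY{\mathcal{Y}}
\def\oS{\overline{S}}
\def\eps{\epsilon}
\def\loss{\mathrm{loss}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\br}[1]{[\![#1]\!]}

\title[Power-law consistency of the scattering transform]
{Power-law consistency of the scattering transform of stationary processes}
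\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The scattering transform of a stationary process is obtained by iterating wavelet filters and moduli. Mallat observed
numerically that the variance of its windowed estimator, summed over all paths, decreases like a power of the window size. We
prove this power law, together with the exponential decay of the scattering energy with depth, in every dimension and for all
localized Parseval wavelets. The process may be non-Gaussian and may have long memory. Under two mean-square conditions, on
regularity and on dependence, each rate holds if and only if the process has a finite moment of some order greater than two.
The proof decimates each channel of the cascade at its own scale and approximates it by a finitely dependent array.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\{X(x),\;x\in\Rset^d\}$ be a real-valued strictly stationary process with finite variance. We analyze it with
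complex-valued wavelets $\psi^1,\dots,\psi^N$ and a real-valued window $\phi$. For any kernel $\kappa$ and any $j\in\Zset$,
write $\kappa_j(x)=2^{-jd}\kappa(2^{-j}x)$. For $\lambda=(j,r)$ in $\Lambda=\Zset\times\{1,\dots,N\}$, put
$$
\psi_\lambda=\psi^r_j\quad\text{and}\quad
w_\lambda(\omega)=\tfrac12\left(|\widehat\psi_\lambda(\omega)|^2+|\widehat\psi_\lambda(-\omega)|^2\right).
$$
Whenever $\lambda$ and $j$ occur together, $j$ is the scale of $\lambda$. The following assumptions on the filters are in force
throughout.

\medskip
\noindent\textbf{Assumptions}~A
\begin{itemize}
\item[(A-1)] $\int\phi=1$ and, for all $\omega\neq0$,
$\;\sum_{\lambda}w_\lambda(\omega)=1$ and $\sum_{\lambda:\,j\geq0}w_\lambda(\omega)=|\widehat\phi(\omega)|^2$.
\item[(A-2)] There are $C>0$ and $\delta\in(0,1]$ such that, for all $r$, $x$ and $h$,
$$
|\phi(x)|+|\psi^r(x)|\leq C(1+|x|)^{-d-\delta}\quad\text{and}\quad\|\psi^r(\cdot+h)-\psi^r\|_1\leq C|h|^\delta\;.
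$$
\end{itemize}

\noindent The scattering transform, due to Mallat~\cite{mallat}, applies these filters repeatedly and takes a modulus after
each of them.

\begin{definition}
A path of length $|p|=m\geq0$ is an element $p=(\lambda_1,\dots,\lambda_m)$ of $\Lambda^m$. Put
$$
U[\lambda]X=|X*\psi_\lambda|,\qquad U[p]X=U[\lambda_m]\cdots U[\lambda_1]X,\qquad U[\emptyset]X=X\;.
$$
Let $\cP_J$ be the set of paths, of any length, whose scales are all smaller than $J$. The expected and the windowed
scattering transforms of $X$ are
$$
\oS X(p)=\PE\left[U[p]X(0)\right]\quad\text{and}\quad S_J[p]X=(U[p]X*\phi_J)(0),\quad p\in\cP_J\;.
$$
\end{definition}

\begin{remark}
$S_J[p]X$ is an unbiased estimator of $\oS X(p)$, obtained from a single realization by averaging over a window of size $2^J$.
Enlarging the window improves the averaging, but it also adds new paths of every length to $\cP_J$.
\end{remark}

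We are interested in the total variance of these estimators and in the energy which reaches depth $m$,
$$
\sigma_J^2(X)=\sum_{p\in\cP_J}\PE\left|S_J[p]X-\oS X(p)\right|^2\quad\text{and}\quad
e_m(X)=\sum_{p\in\Lambda^m}\PE\left|U[p]X(0)\right|^2\;.
$$
The problem is to decide for which processes there are $\alpha>0$ and $\varrho<1$ such that
\begin{equation}\label{eq:goal}
\sigma_J^2(X)=O(2^{-\alpha J})\quad\text{and}\quad e_m(X)=O(\varrho^m)\;.
\end{equation}
The first relation was observed numerically for Gaussian models in~\cite[Section~4]{mallat}. The second one is what justifies
keeping only a few layers in practice. Further numerical evidence on the decay of these two quantities is reported
in~\cite[Section~3.2]{bruna-mallat} and in~\cite{bmbm}. We know of no earlier proof of either rate, even for a Gaussian moving
average. We establish both for a large class of processes, and show that within this class they are equivalent to a moment
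condition. The available results are reviewed in Remark~\ref{rem:compare}.

Our starting point is an idea of Roueff and Taqqu~\cite{roueff-taqqu}. They decimate a filtered noise at the scale of its
filter, and cut the filter off at a fixed multiple of that scale. This yields a finitely dependent array whose range does not
depend on the scale, and which can then be split into independent blocks. We apply this to the nonlinear channels $U[p]X$. The
cut-off shows that the range of dependence of a channel, counted in decimated samples, stays bounded on average along the
cascade. The blocks then give a dichotomy. Either a fixed fraction of the energy of a channel lies in its mean, and is removed
by the next layer, or the channel consists of rare isolated blocks, which the next layers spread out.

Section~\ref{sec:assumptions} gives the conditions on the process, and Section~\ref{sec:results} the main results
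(Theorems~\ref{thm:rate} and~\ref{thm:converse}). They are applied to linear processes in Section~\ref{sec:linear}
(Theorem~\ref{thm:linear}). The lemmas are collected in Section~\ref{sec:lemmas}, and the three theorems are proved in
Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}.

\section{Main assumptions}\label{sec:assumptions}

We work on a standard probability space equipped with a measurable group $(T_x)_{x\in\Rset^d}$ of measure-preserving maps. A
random variable $Y$ is identified with the stationary process $Y(x)=Y\circ T_x$. Thus $Y*\kappa=\int Y(-x)\kappa(x)\,\rmd x$
and $\|Y*\kappa\|_q\leq\|\kappa\|_1\|Y\|_q$. A process is called $R$-dependent if its restrictions to any two sets at distance
greater than $R$ are independent.

We fix an increasing family of $\sigma$-fields $(\cG_R)_{R>0}$ with the following property: if $Y$ is $\cG_R$-measurable, then
$Y(x)$ is $\cG_{R+|x|}$-measurable for all $x$, and the process $Y$ is $2R$-dependent.

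\medskip
\noindent\textbf{Condition}~C. There are $b>0$ and $K<\infty$ such that
\begin{itemize}
\item[(C-1)] $\|X(h)-X(0)\|_2\leq K|h|^b$ for all $h\in\Rset^d$;
\item[(C-2)] $\|X-\PE[X\,|\,\cG_R]\|_2\leq KR^{-b}$ for all $R>0$.
\end{itemize}

\begin{remark}
In the main example, $\cG_R$ is generated by the restriction of a Gaussian, Poisson or L\'evy white noise to the ball of
radius $R$ centered at the origin. Condition~(C-2) is then a classical approximation condition for functionals of a noise,
see~\cite{ibragimov}. Since $b$ may be arbitrarily small, long memory is allowed. Condition~C is preserved when $X$ is replaced
by a Lipschitz function of $X$.
\end{remark}

\begin{remark}
(A-1) is the Littlewood--Paley condition of~\cite{mallat} for real signals. It forces $\int\psi^r=0$. (A-2) is weaker than the
standing smoothness and decay assumptions of~\cite{mallat}. No admissibility, analyticity or band limitation is required. In
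particular the wavelets may be real, and the Haar wavelet is included.
\end{remark}

We first record what follows from Parseval's identity alone. Let
$$
e_{m,J}(X)=\sum_{p\in\cP_J,\,|p|=m}\|U[p]X\|_2^2\leq e_m(X)\;.
$$

\begin{proposition}\label{prop:parseval}
For every real $X\in L^2$, $m\geq0$ and $J\in\Zset$,
\begin{gather}
\label{eq:bessel}
e_{m+1}(X)\leq e_m(X)-\sum_{|p|=m}\oS X(p)^2,\qquad\sum_p\oS X(p)^2\leq\PE[X^2]\;,\\
\label{eq:window}
\sum_{p\in\cP_J,\,|p|<m}\|S_J[p]X\|_2^2=\PE[X^2]-e_{m,J}(X),\qquad
\sum_{p\in\cP_J,\,|p|\geq m}\|S_J[p]X\|_2^2\leq e_{m,J}(X)\;,\\
\label{eq:missing}
\sum_{p\notin\cP_J}\oS X(p)^2\leq\sigma_J^2(X)\;.
\end{gather}
\end{proposition}
\begin{proof}
The spectral measure $\mu_Y$ of a real $Y\in L^2$ is symmetric, so that $\|Y*\psi_\lambda\|_2^2=\int w_\lambda\,\rmd\mu_Y$.
Moreover $Y*\psi_\lambda$ does not change when $Y$ is centered. Hence (A-1) gives
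\begin{gather}
\label{eq:P1}
\|Y*\phi_J\|_2^2+\sum_{\lambda:\,j<J}\|Y*\psi_\lambda\|_2^2=\|Y\|_2^2\;,\\
\label{eq:P2}
\sum_{\lambda}\|Y*\psi_\lambda\|_2^2\leq\PVar(Y),\qquad
\sum_{\lambda:\,j\geq J}\|Y*\psi_\lambda\|_2^2\leq\PVar(Y*\phi_J)\;.
\end{gather}
Taking $Y=U[p]X$ and summing over $p$ yields~\eqref{eq:bessel} and~\eqref{eq:window}. A path outside $\cP_J$ can be written
uniquely as $(p,\lambda,p')$ with $p\in\cP_J$ and $j\geq J$. By~\eqref{eq:bessel}, the sum of $\oS X(p,\lambda,p')^2$ over
$p'$ is at most $\|U[p]X*\psi_\lambda\|_2^2$. The second bound in~\eqref{eq:P2} then gives~\eqref{eq:missing}.
\end{proof}

\section{Main results}\label{sec:results}

The first theorem establishes~\eqref{eq:goal}, with constants that are uniform over the class of processes.

\begin{theorem}\label{thm:rate}
Suppose that Condition~C holds and that $\|X\|_s\leq K$ for some $s>2$. Then there are $C<\infty$, $\varrho<1$ and $\alpha>0$,
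depending only on the filters, on $b$ and on $s$, such that for all $m\geq0$ and $J\geq0$,
\begin{gather}
\label{eq:depth}
\PE[X^2]-\sum_{|p|<m}\oS X(p)^2=e_m(X)\leq CK^2\varrho^m\;,\\
\label{eq:power}
\sigma_J^2(X)\leq CK^2\,2^{-\alpha J}\;.
\end{gather}
\end{theorem}

\begin{remark}
A power law is the best one can expect in~\eqref{eq:power}. If $X$ has a spectral density which is at least
$c|\omega|^{\beta-d}$ near the origin, with $\beta>0$, then the empty path alone contributes at least $c'2^{-\beta J}$ to
$\sigma_J^2(X)$. The exponents produced by our proof are far from sharp, and we do not determine the optimal $\alpha$ and
$\varrho$.
\end{remark}

\begin{remark}
By~\eqref{eq:depth}, the expected scattering transform preserves the energy. Moreover the mixed norm
$\sum_me_{m,J}(X)^{1/2}$, which enters the deformation bounds of~\cite{mallat}, is bounded uniformly in $J$.
\end{remark}

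The quantities in~\eqref{eq:goal} involve second moments only, so the moment of order $s>2$ might look like an artifact of
the proof. The second theorem shows that it is necessary.

\begin{theorem}\label{thm:converse}
Let $X\in L^2$ satisfy Condition~C. Then the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\PE|X|^s<\infty$ for some $s>2$.
\item $e_m(X)=O(\varrho^m)$ for some $\varrho<1$.
\item $\sigma_J^2(X)=O(2^{-\alpha J})$ as $J\to\infty$, for some $\alpha>0$.
\end{enumerate}
The implication from (iii) to (i) does not require {\rm(C-2)}.
\end{theorem}

\section{Application to linear processes}\label{sec:linear}

Let $\xi$ be a L\'evy white noise on $\Rset^d$, that is, a homogeneous independently scattered random measure. Suppose that it
is centered, with unit variance per unit volume, and denote its L\'evy measure by $\Pi$. The noise is Gaussian when $\Pi=0$.
Let
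\begin{equation}\label{eq:linear}
X(x)=\int_{\Rset^d}v(x-t)\,\xi(\rmd t)\;,
\end{equation}
where $v$ is a non-zero real function in $L^2(\Rset^d)$ such that, for some $b>0$, $K<\infty$ and all $h$ and $R$,
\begin{equation}\label{eq:kernel}
\|v(\cdot+h)-v\|_2\leq K|h|^b\quad\text{and}\quad\int_{|t|>R}v(t)^2\,\rmd t\leq K^2R^{-2b}\;.
\end{equation}
We estimate the whole sequence $\oS X$ by setting $\widehat S_J(p)=S_J[p]X$ for $p\in\cP_J$ and $\widehat S_J(p)=0$ otherwise.

\begin{theorem}\label{thm:linear}
Let $X$ be given by~\eqref{eq:linear} and assume~\eqref{eq:kernel}. There is an $\alpha>0$ such that
\begin{equation}\label{eq:linearrate}
\PE\Big[\sum_p\big|\widehat S_J(p)-\oS X(p)\big|^2\Big]=O(2^{-\alpha J})\quad\text{as }J\to\infty
\end{equation}
if and only if either $\xi$ is Gaussian or, for some $s>2$, $v\in L^s(\Rset^d)$ and $\int|u|^s\,\Pi(\rmd u)<\infty$. In that
case $e_m(X)$ decreases exponentially, and the sum inside the expectation in~\eqref{eq:linearrate} is almost surely
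$O(2^{-\alpha J/2})$.
\end{theorem}

\begin{remark}
The theorem covers Gaussian moving averages with a rectangular kernel, Ornstein--Uhlenbeck processes and shot noise. It also
covers the increments of fractional Brownian motion with any Hurst index $\mathsf{H}\in(0,1)$, for which one can take
$b=\min(\mathsf{H},1-\mathsf{H})$.
\end{remark}

\begin{remark}\label{rem:compare}
The closest earlier results concern $e_{m,J}$ with $J$ \emph{fixed}. Mallat~\cite{mallat} proved that it tends to zero for
admissible wavelets. Waldspurger~\cite{waldspurger} obtained an exponential rate in dimension one, both for functions and for
stationary processes, and expected her result to extend to higher dimensions. For functions, further rates under conditions on
the frequency supports of the filters are given in~\cite{wgb} and~\cite{fuhr-getter}, and the latter paper shows that no rate
holds on the whole of $L^2(\Rset^d)$. Getter~\cite{getter} recently proved convergence to zero for arbitrary scattering filter
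banks, and showed that in this generality the decay need not be exponential. Corollary~\ref{cor:fixedJ} below gives the
exponential rate at fixed $J$ under Assumptions~A, in every dimension.

Bounds of this kind express that the energy moves to low frequencies. They are trivial until $m$ is of order $J$, and they do
not distinguish ergodic from non-ergodic processes. They therefore cannot give~\eqref{eq:goal}, which requires that the energy
be absorbed by the \emph{means} of the channels instead of drifting to ever larger scales. On the probabilistic side,
\cite{bmbm} and~\cite{lsw} study individual coefficients along paths of fixed length, and do not control the sum over all
lengths.
\end{remark}

\section{Technical lemmas}\label{sec:lemmas}

We fix $a\in(0,\delta/8]$ and let
$$
q\in[2,3],\qquad\eps=1-2/q,\qquad\|\cdot\|=\|\cdot\|_q,\qquad A=\max(1,\|\psi^1\|_1,\dots,\|\psi^N\|_1)\;.
$$
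Unless otherwise indicated, the positive constants $c$ and $C$ depend only on the filters and on $a$. It is essential that
they do not depend on $q$. We often use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\sum_{i=1}^Mx_i^2\leq M^\eps\Big(\sum_{i=1}^M|x_i|^q\Big)^{2/q}\;.
\end{equation}
Lemmas~\ref{lem:lipschitz}--\ref{lem:contraction} do not involve $(\cG_R)$. For $q=2$ they also hold, with the same proofs, for
functions in $L^2(\Rset^d)$: the probability space is replaced by $\Rset^d$ with Lebesgue measure, and $T_x$ by translation.

\begin{lemma}\label{lem:lipschitz}
For all real $Y,Y'\in L^q$ and $k\geq1$,
\begin{gather}
\label{eq:lq}
\sum_\lambda\|Y*\psi_\lambda\|^q\leq A^{q-2}\|Y\|^q\;,\\
\label{eq:lip}
\sum_{|p|=k}\|U[p]Y-U[p]Y'\|^q\leq A^{k(q-2)}\|Y-Y'\|^q\;.
\end{gather}
\end{lemma}
\begin{proof}
Consider the linear map $Y\mapsto(Y*\re\psi_\lambda,Y*\im\psi_\lambda)_{\lambda}$, from complex-valued to $\Cset^2$-valued
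functions. The squared moduli of the Fourier transforms of $\re\psi_\lambda$ and $\im\psi_\lambda$ add up to $w_\lambda$. So
this map has norm at most $1$ from $L^2$ to $\ell^2(L^2)$, and it has norm at most $A$ from $L^\infty$ to
$\ell^\infty(L^\infty)$. The Riesz--Thorin theorem gives~\eqref{eq:lq}. Since the modulus is $1$-Lipschitz, \eqref{eq:lip}
follows by induction.
\end{proof}

We measure the regularity of a real or complex process $Z\in L^q$ by the Besov seminorm
$$
B(Z)=\Big(\int_{\Rset^d}\|Z(h)-Z\|^q\,|h|^{-d-aq}\,\rmd h\Big)^{1/q}\;.
$$
Clearly $B(|Z|)\leq B(Z)$. Fix a real Schwartz function $\Phi$ such that $\widehat\Phi$ is supported in an annulus and
$\sum_j\widehat\Phi(2^j\omega)=1$ for $\omega\neq0$. The next lemma transcribes standard facts on Besov spaces
(see~\cite{peetre}).

\begin{lemma}\label{lem:besov}
For all $Z\in L^q$, all $x\in\Rset^d$ and every integrable $\kappa$ with $\int\kappa=0$,
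\begin{gather}
\label{eq:B1}
\|Z(x)-Z\|\leq C|x|^aB(Z)\;,\\
\label{eq:B2}
\Big(\sum_j2^{-jaq}\|Z*\kappa_j\|^q\Big)^{1/q}\leq C\,B(Z)\int|x|^a|\kappa(x)|\,\rmd x\;,\\
\label{eq:B3}
B(Z*\psi_\lambda)\leq C2^{-ja}\|Z\|\;,\\
\label{eq:B4}
B(Z)^q\leq C\sum_j2^{-jaq}\|Z*\Phi_j\|^q\;.
\end{gather}
\end{lemma}
\begin{proof}
Let $\iota(h)=\|Z(h)-Z\|$. Averaging $\iota(h)\leq\iota(u)+\iota(h-u)$ over $|u|\leq|h|$ gives
$\iota(h)^q\leq C|h|^{-d}\int_{|u|\leq2|h|}\iota(u)^q\,\rmd u$. Taking $h=2^jx$ and summing, we get
$$
\sum_j2^{-jaq}\iota(2^jx)^q\leq C|x|^{aq}B(Z)^q\;.
$$
This contains~\eqref{eq:B1}. It implies~\eqref{eq:B2} by Minkowski's inequality, because
$Z*\kappa_j=\int(Z(-2^jx)-Z)\kappa(x)\,\rmd x$. The bound~\eqref{eq:B3} follows from
$\|\psi_\lambda(\cdot+h)-\psi_\lambda\|_1\leq C\min(1,2^{-j}|h|)^\delta$ and $a<\delta$.

Finally, $Z(h)-Z=\sum_j(Z(h)-Z)*\Phi_j$ in $L^2$, and $\Phi=\Phi*\Phi'$ for some Schwartz function $\Phi'$. By Fatou's lemma,
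$\iota(h)\leq C\sum_j\min(1,2^{-j}|h|)\|Z*\Phi_j\|$. Thus, for $2^l\leq|h|<2^{l+1}$,
$$
2^{-la}\iota(h)\leq C\sum_j\min\big(2^{-(l-j)a},2^{(l-j)(1-a)}\big)\,2^{-ja}\|Z*\Phi_j\|\;,
$$
and Young's inequality on $\Zset$ gives~\eqref{eq:B4}.
\end{proof}

When $B(Z)<\infty$, put $\loss(Z)=B(Z)^q-B(|Z|)^q\geq0$. The following lemma says that a modulus which loses little can be
removed.

\begin{lemma}\label{lem:loss}
If $\kappa(x)=O((1+|x|)^{-d-\delta})$ on $\Rset^d$, there is a constant $C_\kappa$ such that, for all such $Z$ and all $j$,
$$
\Big|\,\|Z*\kappa_j\|-\big\||Z|*\kappa_j\big\|\,\Big|\leq C_\kappa\,2^{ja}\,\loss(Z)^{1/q}\;.
$$
\end{lemma}
\begin{proof}
We may suppose that $\nu(\rmd x)=|\kappa_j(-x)|\,\rmd x$ is a probability measure. For a fixed realization, write
$I_1=\int|Z|\,\rmd\nu$ and $\int Z\,\rmd\nu=I_2\rme^{\rmi\theta}$ with $0\leq I_2\leq I_1$. We have
$\big|Z-\rme^{\rmi\theta}|Z|\big|^2=2|Z|\big(|Z|-\re(\rme^{-\rmi\theta}Z)\big)$. Hence, by the Cauchy--Schwarz inequality,
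\begin{align*}
\Big||Z*\kappa_j|-\big||Z|*\kappa_j\big|\Big|^2
&\leq\Big(\int\big|Z-\rme^{\rmi\theta}|Z|\big|\,\rmd\nu\Big)^2\leq2I_1(I_1-I_2)\leq2(I_1^2-I_2^2)\\
&=\iint\Big(|Z(x)-Z(y)|^2-\big||Z(x)|-|Z(y)|\big|^2\Big)\,\nu(\rmd x)\,\nu(\rmd y)\;.
\end{align*}
Raise this to the power $q/2$. Apply Jensen's inequality and the bound $(u-u')^{q/2}\leq u^{q/2}-(u')^{q/2}$, valid for
$u\geq u'\geq0$, and take expectations. Under $\nu\otimes\nu$, the density of $h=x-y$ is at most
$$
C_\kappa2^{-jd}(1+2^{-j}|h|)^{-d-\delta}\leq C_\kappa2^{jaq}|h|^{-d-aq}\;,
$$
since $aq\leq\delta$. The resulting bound is therefore $C_\kappa2^{jaq}\loss(Z)$, which proves the lemma.
\end{proof}

We now show that the cascade strictly increases regularity. If little were lost, the cascade would act as a linear filter with
many vanishing moments, and this is incompatible with the positivity of its output. Positivity of the modulus is also the
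mechanism behind the energy estimates of~\cite{mallat} and~\cite{waldspurger}. Let $n=\lceil2(d+1)/\delta\rceil$ and, for real
$Y$, define
$$
H(Y)=\Big(\sum_{|p|<n}B(U[p]Y)^q\Big)^{1/q}\;.
$$

\begin{lemma}\label{lem:contraction}
One has $B(Y)\leq H(Y)\leq C\,B(Y)$. Moreover, there are $\eps_0>0$ and $c_0\in(0,1)$ such that, if $0\leq\eps\leq\eps_0$, then
for all real $Y\in L^q$ with $B(Y)<\infty$,
\begin{equation}\label{eq:contraction}
\sum_\lambda H(U[\lambda]Y)^q\leq(1-c_0)\,H(Y)^q\;.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step~1.} Applying~\eqref{eq:lq} to $Y(h)-Y$ and integrating in $h$, we get
$$
\sum_\lambda B(U[\lambda]Y)^q+\sum_\lambda\loss(Y*\psi_\lambda)\leq A^{q-2}B(Y)^q\;.
$$
This gives the first assertion. Replacing $Y$ by $U[p]Y$ and summing over $|p|<n$, it also gives
$$
\sum_\lambda H(U[\lambda]Y)^q+\Delta\leq A^{q-2}H(Y)^q,\quad\text{where}\quad
\Delta=\sum_{|p|<n}\sum_\lambda\loss(U[p]Y*\psi_\lambda)\;.
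$$
Since $A^{q-2}\to1$ as $\eps\to0$, it is enough to prove that $B(Y)\leq C\Delta^{1/q}$.

\noindent\textbf{Step~2.} Let $\Psi_\lambda=\psi_\lambda^{*n}$ be the $n$-th convolution power of $\psi_\lambda$, and let
$Y_\lambda=U[\lambda]^nY\geq0$. For a family $(Z_\lambda)$, write
$\br{Z_\lambda}=(\sum_\lambda2^{-jaq}\|Z_\lambda\|^q)^{1/q}$. Let $\kappa$ be as in Lemma~\ref{lem:loss}. For $i=1,\dots,n$,
apply that lemma to the process $(U[\lambda]^{i-1}Y)*\psi_\lambda$ and to the kernel $(\psi^r)^{*(n-i)}*\kappa$, which has the
required decay. These $n$ comparisons telescope and yield
\begin{equation}\label{eq:peel}
\Big|\br{Y*\Psi_\lambda*\kappa_j}-\br{Y_\lambda*\kappa_j}\Big|\leq C_\kappa\Delta^{1/q}\;.
\end{equation}
Both brackets are finite by~\eqref{eq:B2}.

\noindent\textbf{Step~3.} Let $\Psi_\lambda^\dagger(x)=\overline{\Psi_\lambda(-x)}$ and
$F=\sum_{\lambda:\,|j|\leq i_0}\re(\Psi_\lambda*\Psi_\lambda^\dagger)$. By (A-1) and compactness, we can fix $i_0$ so that
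$$
\widehat F(\omega)=\sum_{\lambda:\,|j|\leq i_0}\tfrac12\left(|\widehat\psi_\lambda(\omega)|^{2n}
+|\widehat\psi_\lambda(-\omega)|^{2n}\right)
$$
is positive on the support of $\widehat\Phi$. By Wiener's lemma, there is a $G\in L^1(\Rset^d)$ with $\widehat F\widehat G=1$
on this compact set. Thus $Y*\Phi_l=Y*\Phi_l*F_l*G_l$ for all $l\in\Zset$. As $Y*\Phi_l$ is real, it follows that
$$
\|Y*\Phi_l\|\leq C\sum_{\lambda:\,|j-l|\leq i_0}\|Y*\Psi_\lambda*\Phi_l\|\;.
$$
Using~\eqref{eq:B4}, and then~\eqref{eq:peel} with $\kappa=\Phi_i$, we obtain
\begin{equation}\label{eq:taub}
B(Y)\leq C\sum_{|i|\leq i_0}\br{Y_\lambda*\Phi_{i+j}}+C\Delta^{1/q}\;.
\end{equation}

\noindent\textbf{Step~4.} Let $g$ be the standard Gaussian density, $\Gamma=g^{*n}$, and let $\chi$ be the indicator of
$[0,1]^d$. Each $|\Phi_i|$ is bounded by a summable combination of integer translates of $\chi$, and
$\chi\leq C2^{td}\Gamma_t$ for every integer $t\geq0$. Since $Y_\lambda\geq0$, we get
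$\|Y_\lambda*\Phi_{i+j}\|\leq C2^{td}\|Y_\lambda*\Gamma_{t+j}\|$ for $|i|\leq i_0$. We insert this in~\eqref{eq:taub},
apply~\eqref{eq:peel} with $\kappa=\Gamma_t$, and then~\eqref{eq:B2}. This gives
\begin{equation}\label{eq:absorb}
B(Y)\leq C2^{td}B(Y)\max_r\int|x|^a\,\big|(\psi^r*g_t)^{*n}(x)\big|\,\rmd x+C_t\Delta^{1/q}\;,
\end{equation}
where $C$ does not depend on $t$. The weight $\varpi(x)=(1+2^{-t}|x|)^a$ is submultiplicative, and $|x|^a\leq2^{ta}\varpi(x)$.
Since $\int\psi^r=0$ and $a\leq\delta/2\leq1$,
$$
\int\varpi\,|\psi^r*g_t|\leq\iint|\psi^r(y)|\,\varpi(x)\,|g_t(x-y)-g_t(x)|\,\rmd x\,\rmd y
\leq C\int|\psi^r(y)|\,(2^{-t}|y|)^{\delta/2}\,\rmd y\leq C2^{-t\delta/2}.
$$
The first term on the right of~\eqref{eq:absorb} is thus at most $C2^{t(d+a-n\delta/2)}B(Y)\leq C2^{-t/2}B(Y)$. Fixing $t$
large enough gives $B(Y)\leq C\Delta^{1/q}$.
\end{proof}

\begin{corollary}\label{cor:fixedJ}
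Let $q=2$, and let $Y$ be a real stationary process in $L^2$ or a real function in $L^2(\Rset^d)$. Then, for all $m\geq0$ and
$J\in\Zset$,
$$
\sum_{|p|=m}B(U[p]Y)^2\leq C(1-c_0)^mB(Y)^2\quad\text{and}\quad e_{m+1,J}(Y)\leq C2^{2aJ}(1-c_0)^mB(Y)^2\;.
$$
\end{corollary}
\begin{proof}
The first bound is obtained by iterating~\eqref{eq:contraction}. The second one follows, since~\eqref{eq:B2} implies
$\sum_{\lambda:\,j<J}\|Z*\psi_\lambda\|_2^2\leq C2^{2aJ}B(Z)^2$.
\end{proof}

We turn to dependence. For a process $Z\in L^q$, let $\tau_R(Z)$ be the distance in $L^q$ from $Z$ to the subspace of
$\cG_R$-measurable variables, and put
$$
D(Z)=\Big(\int_0^\infty R^{aq}\,\tau_R(Z)^q\,\frac{\rmd R}{R}\Big)^{1/q}\;.
$$
This distance is attained, by a real variable if $Z$ is real. It is non-increasing in $R$, and
$$
\tau_R(|Z|)\leq\tau_R(Z)\leq\min\big(\|Z\|,R^{-a}D(Z)\big),\qquad\|Z-\PE[Z\,|\,\cG_R]\|\leq2\tau_R(Z)\;.
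$$
The next lemma uses the cut-off of the kernel from~\cite[Section~6]{roueff-taqqu}. The important feature
of~\eqref{eq:R2} is that the factor in front of $z_\lambda$ is close to~$1$.

\begin{lemma}\label{lem:range}
Let $Y\in L^q$ be real with $D(Y)<\infty$, and put $y_j=\sum_{i\leq j}2^{(i-j)/3}\tau_{2^i}(Y)$. Then
\begin{gather}
\label{eq:R0}
y_j\leq C\|Y\|,\qquad\sum_j2^{jaq}y_j^q\leq C\,D(Y)^q\;,\\
\label{eq:R1}
\|(Y-\PE Y)*\kappa_j\|\leq C(\|\kappa\|_1+\|\kappa\|_2)\,y_j\quad\text{for all }\kappa\in L^1\cap L^2\;.
\end{gather}
Moreover, for every $\eta\in(0,1]$, there are numbers $z_\lambda\geq0$ such that
\begin{equation}\label{eq:R2}
D(U[\lambda]Y)\leq(1+\eta)z_\lambda+C_\eta2^{ja}y_j\quad\text{and}\quad\sum_\lambda z_\lambda^q\leq A^{q-2}D(Y)^q\;.
\end{equation}
\end{lemma}
\begin{proof}
The bounds~\eqref{eq:R0} follow from the monotonicity of $\tau_R$, Young's inequality and $a<1/3$. The other assertions do not
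change when a constant is added to $Y$, so we suppose that $\PE Y=0$.

If $Z$ is centered and $\cG_R$-measurable, its covariance vanishes at lags greater than $2R$. Hence
$\|Z*\kappa_j\|_2\leq C(R2^{-j})^{d/2}\|\kappa\|_2\|Z\|_2$. Interpolating the operator
$Z\mapsto(\PE[Z\,|\,\cG_R]-\PE Z)*\kappa_j$ between $L^2$ and $L^\infty$, and using $d/q\geq1/3$, we get for such $Z$ and for
$R\leq2^j$
$$
\|Z*\kappa_j\|\leq C(R2^{-j})^{1/3}(\|\kappa\|_1+\|\kappa\|_2)\|Z\|\;.
$$
Let $Y_i=\PE[Y\,|\,\cG_{2^i}]$ and write $Y=(Y-Y_j)+\sum_{l<i\leq j}(Y_i-Y_{i-1})+Y_l$. The first term has norm at most
$2\tau_{2^j}(Y)$. We apply the last display to the other terms, use $\|Y_i-Y_{i-1}\|\leq4\tau_{2^{i-1}}(Y)$ and let
$l\to-\infty$. This proves~\eqref{eq:R1}.

Let $Y^R$ be a real best $\cG_R$-measurable approximation of $Y$. We claim that, for all $R>0$,
\begin{equation}\label{eq:cutoff}
\tau_{(1+\eta)R}(U[\lambda]Y)\leq\|(Y-Y^R)*\psi_\lambda\|+C_\eta\,y_j\min(1,2^j/R)^\delta\;.
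\end{equation}
For $R<2^j$, this follows from~\eqref{eq:R1}. For $R\geq2^j$, let $\kappa(x)=\psi^r(x)\1(|x|>\eta R2^{-j})$, so that
$\|\kappa\|_1+\|\kappa\|_2\leq C_\eta(2^j/R)^\delta$. The variable $Y^R*(\psi_\lambda-\kappa_j)$ is
$\cG_{(1+\eta)R}$-measurable, and it differs from $Y*\psi_\lambda$ by
$$
(Y-Y^R)*\psi_\lambda+Y*\kappa_j-(Y-Y^R)*\kappa_j\;.
$$
Then~\eqref{eq:cutoff} follows from~\eqref{eq:R1} and $\tau_R(Y)\leq y_j$.

Let $z_\lambda(R)$ be the positive part of the left-hand side of~\eqref{eq:cutoff} minus its last term. By~\eqref{eq:lq},
$\sum_\lambda z_\lambda(R)^q\leq A^{q-2}\tau_R(Y)^q$. Put $z_\lambda^q=\int_0^\infty R^{aq}z_\lambda(R)^q\,\rmd R/R$.
Minkowski's inequality and $a<\delta$ now give~\eqref{eq:R2}.
\end{proof}

Let $\cY$ be the set of real processes $Y\in L^q$ with $B(Y)+D(Y)<\infty$. By Lemmas~\ref{lem:besov}, \ref{lem:contraction}
and~\ref{lem:range}, $\cY$ is stable under every $U[\lambda]$, and for $Y\in\cY$,
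\begin{gather}
\label{eq:size}
\|U[\lambda]Y\|\leq C\min\big(\|Y\|,\;2^{ja}H(Y),\;2^{-ja}D(Y)\big)\;,\\
\label{eq:growth}
H(U[\lambda]Y)\leq C\min\big(H(Y),\;2^{-ja}\|Y\|\big),\qquad\sum_\lambda D(U[\lambda]Y)^q\leq C\,D(Y)^q\;.
\end{gather}
Define
$$
V(Y)=\|Y\|^2\quad\text{and}\quad W(Y)=\|Y\|\sqrt{H(Y)D(Y)}\;.
$$
One should think of $(\|Y\|/H(Y))^{1/a}$ as the step at which $Y$ can be decimated, and of $(D(Y)/\|Y\|)^{1/a}$ as its range
of dependence. So $(W/V)^{2/a}$ is the range of dependence of the decimated sequence. The last lemma controls it along the
cascade.

\begin{lemma}\label{lem:onestep}
There are $\eps_1\in(0,\eps_0]$ and $\rho<1$ such that, for $0<\eps\leq\eps_1$ and $Y\in\cY$,
\begin{align}
\label{eq:V1}
\sum_\lambda V(U[\lambda]Y)&\leq V(Y)+C\eps\log(1/\eps)\,\big(V(Y)+W(Y)\big)\;,\\
\label{eq:W1}
\sum_\lambda W(U[\lambda]Y)&\leq\rho\,W(Y)+C\,V(Y)\;.
\end{align}
\end{lemma}
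\begin{proof}
Write $H$, $D$ and $W$ for the values at $Y$. If $HD=0$, all the $U[\lambda]Y$ vanish by~\eqref{eq:size}. We thus suppose that
$HD>0$ and, by homogeneity, that $\|Y\|=1$. Put $x_\lambda=\|U[\lambda]Y\|$, and define the real numbers $j_0$ and $j_1$ by
$2^{j_0a}H=1$ and $2^{2j_1a}H=D$. By~\eqref{eq:lq} and~\eqref{eq:size},
\begin{equation}\label{eq:x}
\Big(\sum_\lambda x_\lambda^q\Big)^{1/q}\leq A^\eps\quad\text{and}\quad x_\lambda\leq C\min\big(1,W2^{-a|j-j_1|}\big)\;.
\end{equation}

\noindent\textbf{Step~1.} Separate the indices with $|j-j_1|\leq\ell$ from the others, where $\ell=(1+W)/\eps$.
By~\eqref{eq:holder} and~\eqref{eq:x},
$$
\sum_\lambda x_\lambda^2\leq(C\ell)^\eps+CW^22^{-2a\ell}\leq(C/\eps)^\eps(1+\eps W)+C\eps^2\;,
$$
which gives~\eqref{eq:V1}.

\noindent\textbf{Step~2.} Put $h_\lambda=H(U[\lambda]Y)/H$. By~\eqref{eq:R0}, \eqref{eq:R2} and~\eqref{eq:growth},
$$
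W(U[\lambda]Y)\leq(1+\eta)\,W\,x_\lambda h_\lambda^{1/2}(z_\lambda/D)^{1/2}+C_\eta x_\lambda\;.
$$
The three sequences $x_\lambda$, $h_\lambda$ and $z_\lambda/D$ have $\ell^q$ norms at most $A^\eps$, $(1-c_0)^{1/3}$ and
$A^\eps$, respectively. Also $x_\lambda\leq C2^{(j-j_0)a}$ and $h_\lambda\leq C2^{-(j-j_0)a}$. For $\ell\geq1$, we use these
two pointwise bounds when $|j-j_0|>\ell$, and H\"older's inequality with exponents $q$, $2q$, $2q$ and $1/\eps$ otherwise. We
get
$$
\sum_\lambda x_\lambda h_\lambda^{1/2}(z_\lambda/D)^{1/2}\leq(C\ell)^\eps(1-c_0)^{1/6}+C2^{-a\ell/2}\;,
$$
with $C$ independent of $\eta$. Choose $\ell$ large, then $\eta$ and $\eps_1$ small, so that $1+\eta$ times this bound is at
most some $\rho'<1$. Finally, \eqref{eq:x} and $\min(1,u)\leq\sqrt u$ give $\sum_\lambda x_\lambda\leq C\sqrt W$. Hence the
left-hand side of~\eqref{eq:W1} is at most $\rho'W+C\sqrt W\leq\frac12(1+\rho')W+C$.
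\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:proof1}

By~\eqref{eq:bessel}, a channel $Y\geq0$ loses at least the energy $(\PE Y)^2$ at the next layer. The difficulty comes from
the channels for which $\PE Y$ is tiny compared with $\|Y\|$. Proposition~\ref{prop:sparse} deals with them, and
Proposition~\ref{prop:lyapunov} combines the two cases. Both use a small parameter $\gamma>0$, which determines a range $R$, a
number of layers $k$ and the exponent $q$ through
\begin{equation}\label{eq:parameters}
R=\lceil\gamma^{-3/a}\rceil,\qquad k=R^{3d+1},\qquad\eps=1-2/q=\gamma/k\;.
\end{equation}
Note that $R\geq\gamma^{-24}$ and $\log(1/\eps)\leq C\log(1/\gamma)$. In the two propositions, $C$ does not depend on
$\gamma$.

\begin{proposition}\label{prop:sparse}
For every small enough $\gamma$, there is a $\zeta>0$, depending only on $\gamma$, $a$ and the filters, with the following
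property. If $Y\in\cY$ satisfies $W(Y)\leq V(Y)/\gamma$ and $\PE|Y|\leq\zeta\|Y\|$, then
$$
\sum_{|p|=k}V(U[p]Y)\leq(1-2c_0\gamma)\,V(Y)\;.
$$
\end{proposition}
\begin{proof}
As before, we may suppose that $\|Y\|=1$ and $H(Y)D(Y)>0$. Replacing $T_x$ by $T_{2^ix}$ and $\cG_R$ by $\cG_{2^iR}$, with
$i\in\Zset$, only relabels the paths. It multiplies $H(Y)$ by $2^{ia}$ and $D(Y)$ by $2^{-ia}$. We may therefore also suppose
that
\begin{equation}\label{eq:normalized}
H(Y)\leq2/\gamma\quad\text{and}\quad D(Y)\leq2/\gamma\;.
\end{equation}
We first discard all but finitely many paths. We then decimate $Y$ and cut it into independent blocks, separate these blocks,
and finally let the cascade act on a single block.

\medskip
\noindent\textbf{Step~1.} Let $t(p)$ be the largest absolute value of the scales of $p$, and let
$\cQ=\{p\in\Lambda^k:\,t(p)\leq k^2\}$. By~\eqref{eq:size}, \eqref{eq:growth} and~\eqref{eq:normalized}, we have
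$\|U[p]Y\|\leq C^k\gamma^{-1}2^{-at(p)}$. For $k$ large and $t>k^2$, we have $(Ct)^k\leq(Ct)^{\sqrt t}\leq2^{at}$. Hence, for
$\gamma$ small,
\begin{equation}\label{eq:tail}
\sum_{p\in\Lambda^k\setminus\cQ}\|U[p]Y\|^2\leq\gamma^{-2}\sum_{t>k^2}(Ct)^k2^{-2at}\leq\gamma^2\;.
\end{equation}
Also $|\cQ|^\eps A^{2k\eps}\leq(Ck^2)^\gamma\leq4$. So~\eqref{eq:holder} and~\eqref{eq:lip} give, for any jointly stationary
real $Z$ and $Z'$,
\begin{equation}\label{eq:lipQ}
\sum_{p\in\cQ}\|U[p]Z-U[p]Z'\|^2\leq4\|Z-Z'\|^2\;.
\end{equation}

\noindent\textbf{Step~2.} By~\eqref{eq:normalized}, there is a real $\cG_R$-measurable $Y'$ with $\|Y-Y'\|\leq2\gamma^2$. Let
$\Theta$ be a threshold, to be chosen in Step~3, and put
$$
\zeta=\gamma^{2q}\Theta^{1-q},\qquad Y''=\operatorname{sign}(Y')\,(|Y'|-\Theta)_+\;.
$$
This thresholding is $1$-Lipschitz, and $\PE[\min(|Y|,\Theta)^q]\leq\Theta^{q-1}\PE|Y|\leq\gamma^{2q}$. Together with Markov's
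inequality, this gives
\begin{equation}\label{eq:threshold}
\|Y-Y''\|\leq3\gamma^2\quad\text{and}\quad\PP(Y''\neq0)\leq2/\Theta\;.
\end{equation}
We keep only the values of $Y''$ on the grid $R^{-1}\Zset^d$. With $L=R^2$, we group them into the blocks
$$
f_z(x)=Y''\big(Lz+R^{-1}\lfloor Rx\rfloor\big)\,\1\big(x\in[0,L-2R)^d\big),\quad z\in\Zset^d\;,
$$
where the integer part is taken coordinatewise. Since $Y''$ is $2R$-dependent, the $f_z$ are independent and identically
distributed. They take their values in a space $E$ of step functions, of dimension at most $R^{3d}$. Put
$$
\widetilde Y(x)=\sum_{z\in\Zset^d}f_z(x-Lz)\;.
$$
The pair $(Y,\widetilde Y)$ is stationary under $L\Zset^d$, and becomes stationary after a shift by an independent uniform
vector of $[0,L)^d$. So~\eqref{eq:lipQ} applies to it, with the norm
$\|Z\|^q=L^{-d}\int_{[0,L)^d}\PE|Z(x)|^q\,\rmd x$, which we use from now on for such processes. By~\eqref{eq:B1},
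\eqref{eq:normalized} and~\eqref{eq:threshold}, the $L^q$ norm of $Y(x)-\widetilde Y(x)$ is at most $C\gamma^2$ when $x$ lies
in a block. It equals $1$ between the blocks, on a proportion at most $2d/R$ of the volume. Hence
\begin{equation}\label{eq:blocks}
\|Y-\widetilde Y\|\leq C\gamma^2\;.
\end{equation}

By the usual volume bound, the unit sphere of $E$ for the norm of $L^q(\Rset^d)$ contains a $\gamma^2$-net
$\{u_1,\dots,u_M\}$ with $\log M\leq R^{3d}\log(3\gamma^{-2})$. By~\eqref{eq:parameters},
\begin{equation}\label{eq:net}
M^\eps\leq1+C\gamma^2\;.
\end{equation}
Replace each non-zero $f_z$ by $\|f_z\|_qu_i$, where $u_i$ is the first point of the net within distance $\gamma^2$ of
$f_z/\|f_z\|_q$. We keep the notation $f_z$ and $\widetilde Y$. The blocks are still independent and identically distributed,
\eqref{eq:blocks} still holds, and
$$
\|\widetilde Y\|^q=L^{-d}\,\PE\|f_0\|_q^q,\qquad\PP(f_0\neq0)\leq2R^{3d}/\Theta\;.
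$$

\noindent\textbf{Step~3.} We show that $\Theta$ can be chosen, independently of $Y$, so that for all $p\in\cQ$,
\begin{equation}\label{eq:isolated}
\|U[p]\widetilde Y\|\leq\big(L^{-d}\,\PE\|U[p]f_0\|_q^q\big)^{1/q}+\gamma^2|\cQ|^{-1/2}\;.
\end{equation}
For an integer $S\geq1$, define $U'[p]$ like $U[p]$, with each $\psi_\lambda$ replaced by $\psi_\lambda\1(|x|\leq S)$. Changing
one filter at a time, we get $\|U[p]Z-U'[p]Z\|\leq\eta_S\|Z\|$ for $p\in\cQ$, both for processes and for functions, where
$$
\eta_S=kA^{k-1}\max_{\lambda:\,|j|\leq k^2}\int_{|x|>S}|\psi_\lambda|\to0\quad\text{as }S\to\infty\;.
$$
Call $z$ isolated if $f_{z'}=0$ whenever $0<|z'-z|_\infty\leq2kS+1$. This event is independent of $f_z$, and its complement
has probability at most $\pi_0=2(4kS+3)^dR^{3d}/\Theta$. Let $\widetilde Y^\circ$ be the sum of the isolated blocks. By
independence, $\|\widetilde Y-\widetilde Y^\circ\|\leq\pi_0^{1/q}\|\widetilde Y\|$.

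Two non-zero isolated blocks are at distance greater than $2kS$, and each layer of $U'[p]$ enlarges supports by at most $S$.
So $U'[p]$ acts on these blocks separately, and the outputs have disjoint supports. It follows that
$\|U'[p]\widetilde Y^\circ\|^q\leq L^{-d}\,\PE\|U'[p]f_0\|_q^q$. Since $U'[p]$ is $A^k$-Lipschitz, we conclude that
$$
\|U[p]\widetilde Y\|\leq\big(L^{-d}\,\PE\|U[p]f_0\|_q^q\big)^{1/q}+\big(2\eta_S+A^k\pi_0^{1/q}\big)\|\widetilde Y\|\;.
$$
As $\|\widetilde Y\|\leq2$, we obtain~\eqref{eq:isolated} by choosing first $S$ and then $\Theta$ large enough.

\medskip
\noindent\textbf{Step~4.} Let $u\in E$ with $\|u\|_q=1$, and denote by $B_2$ the seminorm $B$ with exponent $2$. H\"older's
inequality gives $\|u\|_2^2\leq L^{d\eps}$. Since $u$ is a step function with mesh $1/R$, we have
$\|u(\cdot+h)-u\|_2^2\leq C\min(1,R|h|)\|u\|_2^2$, and so $B_2(u)\leq CR^a\|u\|_2$. The Sobolev inequality
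(see~\cite[Section~1.3]{bcd}) states that $\|f\|_{q_*}\leq CB_2(f)$ for $f\in L^2(\Rset^d)$, where $1/q_*=1/2-a/d$. Therefore
$$
\|f\|_q\leq\|f\|_2^{1-\theta}\big(CB_2(f)\big)^\theta\quad\text{with}\quad\theta=\frac{d\eps}{2a}<1\;.
$$
We apply this to $f=U[p]u$ and sum over $p$, using H\"older's inequality, Lemma~\ref{lem:lipschitz} with exponent $2$ and
Corollary~\ref{cor:fixedJ}. Since $k\theta\geq4\gamma$ and $\eps\log R\leq\gamma^2$, we get, for $\gamma$ small,
\begin{equation}\label{eq:spread}
\sum_{|p|=k}\|U[p]u\|_q^2\leq L^{d\eps}\big(CR^{2a}(1-c_0)^k\big)^\theta\leq(1+C\gamma^2)\,\rme^{-4c_0\gamma}
\leq1-3c_0\gamma\;.
\end{equation}

Let $\beta_i=L^{-d}\,\PE\big[\|f_0\|_q^q\,\1(f_0=\|f_0\|_qu_i)\big]$, so that $\sum_i\beta_i=\|\widetilde Y\|^q$. We use the
homogeneity of $U[p]$, the subadditivity of $x\mapsto x^{2/q}$, and then~\eqref{eq:spread} and~\eqref{eq:holder}:
\begin{align*}
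\sum_{p\in\cQ}\big(L^{-d}\,\PE\|U[p]f_0\|_q^q\big)^{2/q}
&=\sum_{p\in\cQ}\Big(\sum_{i=1}^M\beta_i\|U[p]u_i\|_q^q\Big)^{2/q}\\
&\leq\sum_{i=1}^M\beta_i^{2/q}\sum_{p\in\cQ}\|U[p]u_i\|_q^2\leq(1-3c_0\gamma)\,M^\eps\|\widetilde Y\|^2\;.
\end{align*}
By~\eqref{eq:blocks} and~\eqref{eq:net}, the last expression is at most $1-3c_0\gamma+C\gamma^2$. By~\eqref{eq:isolated},
\eqref{eq:lipQ}, \eqref{eq:blocks} and the triangle inequality in $\ell^2(\cQ)$, the same bound holds, with a larger $C$, for
$\sum_{p\in\cQ}\|U[p]Y\|^2$. Adding~\eqref{eq:tail} and taking $\gamma$ small completes the proof.
\end{proof}

The next inequality is of the Lasota--Yorke type~\cite{lasota-yorke}: a strong norm is contracted, up to a weak norm. The
device of giving a small weight to the auxiliary functional is borrowed from~\cite{hairer-mattingly}.

\begin{proposition}\label{prop:lyapunov}
Let $\cL=V+\gamma^{3/2}W$. For every small enough $\gamma$, there is a constant $C_\gamma$ such that, for all $Y\in\cY$,
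\begin{equation}\label{eq:lyapunov}
\sum_{|p|=k}\cL(U[p]Y)\leq(1-c_0\gamma)\,\cL(Y)+C_\gamma\,(\PE|Y|)^2\;.
\end{equation}
\end{proposition}
\begin{proof}
Let $V_i$, $W_i$ and $\cL_i$ be the sums of $V(U[p]Y)$, $W(U[p]Y)$ and $\cL(U[p]Y)$ over $|p|=i$. Let
$\eps'=C\eps\log(1/\eps)$ be the coefficient in~\eqref{eq:V1}. For $\gamma$ small, $\eps'\leq\gamma^2$ and
$k\eps'\leq C\gamma\log(1/\gamma)$. By Lemma~\ref{lem:onestep},
$$
V_{i+1}\leq V_i+\eps'(V_i+W_i)\quad\text{and}\quad W_{i+1}\leq\rho W_i+CV_i\;.
$$
So $V_i+\eps'W_i/(1-\rho)$ grows by a factor at most $1+C\eps'$ at each step. Also
$W_k\leq\rho^kW_0+C\max_{i\leq k}V_i$. Thus, for $\gamma$ small,
\begin{equation}\label{eq:ksteps}
\max_{i\leq k}V_i\leq\big(1+C\gamma\log(1/\gamma)\big)V_0+C\gamma^2W_0\quad\text{and}\quad W_k\leq\tfrac14W_0+CV_0\;.
\end{equation}
We distinguish three cases, with $\zeta$ as in Proposition~\ref{prop:sparse}.
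\begin{enumerate}[1)]
\item If $V_0<\gamma W_0$, then~\eqref{eq:ksteps} gives
$$
\cL_k\leq(1-\gamma)V_0+\big(C\gamma^2\log(1/\gamma)+\tfrac14\gamma^{3/2}\big)W_0\leq(1-\gamma)\cL_0\;.
$$
\item If $W_0\leq V_0/\gamma$ and $\PE|Y|\leq\zeta\|Y\|$, then Proposition~\ref{prop:sparse} and~\eqref{eq:ksteps} give
$$
\cL_k\leq\big(1-2c_0\gamma+C\gamma^{3/2}\big)V_0+\tfrac14\gamma^{3/2}W_0\leq(1-c_0\gamma)\cL_0\;.
$$
\item If $W_0\leq V_0/\gamma$ and $\PE|Y|>\zeta\|Y\|$, then~\eqref{eq:ksteps} gives
$\cL_k\leq CV_0\leq C\zeta^{-2}(\PE|Y|)^2$.
\end{enumerate}
In each case~\eqref{eq:lyapunov} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $a=\min(b/4,\delta/8)$. Fix $\gamma$ so small that Proposition~\ref{prop:lyapunov} applies and $1/q\geq1/4+1/(2s)$. From
now on, constants may depend on the filters, $b$ and $s$.

\noindent\textbf{Step~1.} By H\"older's inequality, $\|Z\|\leq\|Z\|_2^{1/2}\|Z\|_s^{1/2}$. Condition~C then gives
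$$
\|X(h)-X\|\leq2K\min(1,|h|^{b/2})\quad\text{and}\quad\tau_R(X)\leq2K\min(1,R^{-b/2})
$$
for all $h$ and $R$. Since $a<b/2$, it follows that $X\in\cY$ and $V(X)+W(X)\leq CK^2$.

\noindent\textbf{Step~2.} Put $\cM(Y)=\cL(Y)+C_\gamma\|Y\|_2^2$, so that
$\|Y\|_2^2\leq\cL(Y)\leq\cM(Y)\leq(1+C_\gamma)\cL(Y)$. If $Y\in\cY$ is non-negative, then
$(\PE|Y|)^2\leq\|Y\|_2^2-e_k(Y)$ by~\eqref{eq:bessel}. Hence~\eqref{eq:lyapunov} yields
$$
\sum_{|p|=k}\cM(U[p]Y)\leq\cM(Y)-c_0\gamma\,\cL(Y)\leq\vartheta\,\cM(Y),\quad\text{where}\quad
\vartheta=1-\frac{c_0\gamma}{1+C_\gamma}<1\;.
$$
All the channels $U[p]X$ with $|p|\geq1$ are non-negative. Iterating, and using Lemma~\ref{lem:onestep} and Step~1 for the
first layer, we get
$$
e_{1+ik}(X)\leq\vartheta^i\sum_\lambda\cM(U[\lambda]X)\leq CK^2\vartheta^i,\quad i\geq0\;.
$$
Since $e_m(X)$ is non-increasing and $e_0(X)\leq K^2$, the bound in~\eqref{eq:depth} holds with $\varrho=\vartheta^{1/k}$.

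\noindent\textbf{Step~3.} We now use Section~\ref{sec:lemmas} with exponent $2$, and write $D_2$ for the corresponding
functional. By (C-2), $D_2(X)\leq C(K+\|X\|_2)$. By~\eqref{eq:R0}, \eqref{eq:R1} and~\eqref{eq:growth},
\begin{equation}\label{eq:shortpaths}
\PVar(S_J[p]X)\leq C2^{-2aJ}D_2(U[p]X)^2\quad\text{and}\quad\sum_{|p|=i}D_2(U[p]X)^2\leq C^iD_2(X)^2\;.
\end{equation}
We use this for $|p|<m$, and~\eqref{eq:window} for $|p|\geq m$. For some constant $C_1\geq2$ and all $m\geq0$, we obtain
\begin{equation}\label{eq:tradeoff}
\sigma_J^2(X)\leq C_1^m\,2^{-2aJ}D_2(X)^2+e_m(X)\;.
\end{equation}
The choice $m=\lfloor aJ/\log_2C_1\rfloor$ gives~\eqref{eq:power}.

Finally, apply~\eqref{eq:P1} to $U[p]X-\oS X(p)$ and let $J\to\infty$. By~\eqref{eq:shortpaths}, we get
$\sum_\lambda\|U[p]X*\psi_\lambda\|_2^2=\PVar(U[p]X)$. Summing over $|p|<m$ gives the identity in~\eqref{eq:depth}.
\end{proof}

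\section{Proof of Theorem~\ref{thm:converse}}\label{sec:proof2}

In this section $q=2$, $a=\min(b/4,\delta/8)$, and constants may depend on $X$. The next proposition shows that an exponential
number of paths carries almost all of $\oS X$ on $\cP_J$. Each coefficient is a Lipschitz function of $X$ in $L^1$, so these
paths cannot detect very large values of $X$.

\begin{proposition}\label{prop:fewpaths}
Let $X\in L^2$ satisfy {\rm(C-1)}. For every $J\geq1$, there is a set $\cQ_J\subset\cP_J$ of at most $C^J$ paths, each of
length at most $CJ$, such that
$$
\PE[X^2]-\sum_{p\in\cQ_J}\oS X(p)^2\leq\sigma_J^2(X)+C2^{-2aJ}\;.
$$
\end{proposition}
\begin{proof}
We have $B(X)<\infty$, so $e_{m,J}(X)\to0$ as $m\to\infty$ by Corollary~\ref{cor:fixedJ}. Hence~\eqref{eq:window} gives
$$
\PE[X^2]=\sum_{p\in\cP_J}\|S_J[p]X\|_2^2=\sigma_J^2(X)+\sum_{p\in\cP_J}\oS X(p)^2\;.
$$
We remove three families of paths from the last sum. Denote the scales of $p$ by $j_1,\dots,j_{|p|}$.

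\begin{enumerate}[1)]
\item By~\eqref{eq:window} and Corollary~\ref{cor:fixedJ}, the paths with $|p|>n_1J$ contribute at most
$C2^{2aJ}(1-c_0)^{n_1J}$. This is at most $C2^{-J}$ if the integer $n_1$ is large enough.

\item By~\eqref{eq:bessel} and~\eqref{eq:B2}, the paths with $j_1<-J$ contribute at most
$\sum_{\lambda:\,j<-J}\|X*\psi_\lambda\|_2^2\leq C2^{-2aJ}$.

\item Let $\ell(p)=\sum_{i<|p|}(j_i-j_{i+1})_+$. By (A-2), $|\widehat{\psi^r}(\omega)|\leq C\min(1,|\omega|^{-\delta})$. Thus,
for any real $Y\in L^2$,
$$
\sum_\lambda2^{2aj}B(Y*\psi_\lambda)^2=C\int\sum_\lambda|2^j\omega|^{2a}w_\lambda(\omega)\,\mu_Y(\rmd\omega)\leq C\|Y\|_2^2\;.
$$
Applying~\eqref{eq:B2} to $U[\lambda]Y$, and writing $j'$ for the scale of $\lambda'$, we deduce that
$$
\sum_{\lambda,\lambda'}2^{2a(j-j')_+}\|U[\lambda']U[\lambda]Y\|_2^2
\leq\|Y\|_2^2+C\sum_\lambda2^{2aj}B(U[\lambda]Y)^2\leq C\|Y\|_2^2\;.
$$
Split $\ell=\ell'+\ell''$ according to the parity of $i$, so that $2^{a\ell}\leq2^{2a\ell'}+2^{2a\ell''}$. For each of the two
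terms, we use the last display on disjoint pairs of consecutive layers, and~\eqref{eq:P2} on the unpaired layers. This gives
$$
\sum_{|p|=m}2^{a\ell(p)}\|U[p]X\|_2^2\leq C^m,\quad m\geq1\;.
$$
So the paths with $|p|\leq n_1J$ and $\ell(p)>n_2J$ contribute at most $2^{-J}$, if the integer $n_2$ is large enough.
\end{enumerate}
Let $\cQ_J$ consist of the remaining paths of $\cP_J$. A non-empty path in $\cQ_J$ has length at most $n_1J$ and satisfies
$$
|j_1|+\sum_{i<|p|}|j_{i+1}-j_i|=|j_1|+2\ell(p)+j_{|p|}-j_1\leq(2n_2+3)J\;.
$$
There are at most $2^m\binom{m+t}{m}\leq2^{2m+t}$ vectors in $\Zset^m$ with $\ell^1$ norm at most $t$, and $N^m$ choices for
the indices $r$. Hence $|\cQ_J|\leq C^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:rate} shows that (i) implies (ii). The bound~\eqref{eq:tradeoff} only uses (C-2), and shows that (ii)
implies (iii).

Assume (iii) and (C-1). We may suppose that $\PE[X^2]=1$. For $t\geq1$, let $X^t=\max(-t,\min(X,t))$. Since each $U[\lambda]$
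is $A$-Lipschitz in $L^1$,
$$
|\oS X(p)-\oS X^t(p)|\leq A^{|p|}\,\PE|X-X^t|\leq A^{|p|}/t\;.
$$
By~\eqref{eq:bessel}, both coefficients are at most $1$ in absolute value, and $\sum_p\oS X^t(p)^2\leq\PE[(X^t)^2]$. Hence, for
some $C_2\geq1$,
$$
\sum_{p\in\cQ_J}\oS X(p)^2\leq\PE[(X^t)^2]+C_2^J/t\;.
$$
Proposition~\ref{prop:fewpaths} now gives
$$
\PE\left[(X^2-t^2)_+\right]=\PE[X^2]-\PE[(X^t)^2]\leq\sigma_J^2(X)+C2^{-2aJ}+C_2^J/t\;.
$$
Along the sequence $t=(2C_2)^J$, the right-hand side is $O(t^{-\eta})$ for some $\eta>0$, by (iii). The left-hand side is
non-increasing in $t$, so it is $O(t^{-\eta})$ for all $t\geq1$. Therefore $\PP(|X|>2t)=O(t^{-2-\eta})$, and (i) holds for
every $s<2+\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:proof3}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $T_x$ be the shifts of the noise, and let $\cG_R$ be generated by its restriction to $\{|t|\leq R\}$. Then
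$$
\|X(h)-X(0)\|_2=\|v(\cdot+h)-v\|_2\quad\text{and}\quad X(0)-\PE[X(0)\,|\,\cG_R]=\int_{|t|>R}v(-t)\,\xi(\rmd t)\;,
$$
so that~\eqref{eq:kernel} is Condition~C. By~\eqref{eq:missing}, the expectation in~\eqref{eq:linearrate} lies between
$\sigma_J^2(X)$ and $2\sigma_J^2(X)$. In view of Theorem~\ref{thm:converse}, \eqref{eq:linearrate} holds for some $\alpha>0$ if
and only if $\PE|X(0)|^s<\infty$ for some $s>2$, and $e_m(X)$ then decreases exponentially.

The variable $X(0)$ is infinitely divisible. Its L\'evy measure is the image of $\rmd t\otimes\Pi(\rmd u)$ under
$(t,u)\mapsto v(t)u$, restricted to $\Rset\setminus\{0\}$. An infinitely divisible law has a finite moment of order $s$ if and
only if its L\'evy measure integrates $|y|^s$ over $\{|y|>1\}$, see~\cite[Theorem~25.3]{sato}. For $s>2$, the integral over
$\{|y|\leq1\}$ is always finite. Hence $\PE|X(0)|^s<\infty$ if and only if
$$
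\iint|v(t)|^s|u|^s\,\rmd t\,\Pi(\rmd u)<\infty\;.
$$
Since $v\neq0$, this means that either $\Pi=0$, or $v\in L^s(\Rset^d)$ and $\int|u|^s\,\Pi(\rmd u)<\infty$.

Finally, if~\eqref{eq:linearrate} holds, the series $\sum_{J\geq0}2^{\alpha J/2}\sum_p|\widehat S_J(p)-\oS X(p)|^2$ has a
finite expectation. It is thus finite almost surely, which proves the last assertion.
\end{proof}

\end{document}
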